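# A short proof that the uncrossing poset is EL-shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Kenyon proved Lam's conjecture that the uncrossing poset on matchings is lexicographically shellable, and deduced that it is a CW poset. We give a short elementary proof of a stronger statement: the poset and its dual are both EL-shellable. The proof uses neither Bruhat order nor Lam's theorem that the poset is Eulerian.

## 1. Introduction

Place the points $1,\dots,2n$ in order around a circle. The pairs of a perfect matching $y$ of these points are its *wires*, and $y(i)$ is the partner of $i$. The smaller point of a wire is its *left end* and the larger is its *right end*. Wires $ac$ and $bd$ *cross* if $a<b<c<d$. Let $\operatorname{cr}(y)$ be the number of crossing pairs.

An *uncrossing* replaces such a pair $ac|bd$ by one of

$$ad|bc\quad(\text{a \emph{nest} at }a),\qquad\qquad ab|cd\quad(\text{a \emph{split} at }a).$$

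A *move* $y\to z$ is an uncrossing with $\operatorname{cr}(z)=\operatorname{cr}(y)-1$. The *uncrossing poset* $P_n$ consists of all matchings and an extra element $\hat0$. Its cover relations, written downward, are the moves and the relations $x\to\hat0$ for noncrossing $x$. It is the face poset of the compactified space of circular planar electrical networks.

Label the cover relations of a finite bounded graded poset by elements of a totally ordered set, and read chains upward.

* The labeling is *EL* if each interval has exactly one maximal chain with weakly increasing labels, and this chain lexicographically precedes all the others.
* A saturated chain of length two is a *topological ascent* if it lexicographically precedes all other such chains with the same ends. The labeling is *EC* if each interval has exactly one maximal chain made of topological ascents [HK].

For an EL-labeling, the topological ascents are exactly the weakly increasing chains of length two. So every EL-labeling is an EC-labeling.

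### Previous results

Lam [La] proved that $P_n$ is Eulerian, gave an EL-labeling of $P_3$, and conjectured that $P_n$ is lexicographically shellable. He credits Alman, Lian and Tran [ALT] with a related conjecture and with *thinness*, the property that every interval of length two has four elements.

Hersh and Kenyon [HK] proved that the dual $P_n^*$ is EC-shellable and that $P_n$ is a CW poset, that is, the face poset of a regular CW complex. Their proof combines Dyer's shelling of Bruhat order [Dy], Lam's theorem, and a long case analysis. Hersh and Stadnyk [HS] deduced from that result that $P_n^*$ is CL-shellable. I know of no proof of shellability independent of [HK].

### What is new

**Theorem.** *For every $n\ge2$, both $P_n$ and $P_n^*$ are EL-shellable, and hence EC-shellable. Moreover, $P_n$ is a CW poset.*

The EL-shellability appears to be new. For general posets it is strictly stronger than CL-shellability [Li] and than EC-shellability [LS].

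The main simplification is Lemma 2. In an increasing chain, the partner of the point $1$ first moves right and then moves left. The two ends of the chain determine this whole motion, so we can delete the wire at $1$ and use induction. The same lemma also controls the intervals of length two.

The EL-shellability proof is self-contained. For the CW conclusion we use the same two general facts as [HK].

* **(A)** If a finite bounded graded poset has an EL-labeling, then all its intervals are shellable [B1, Theorem 2.3].
* **(B)** A finite graded poset with a least element $\hat0$ and at least one other element is a CW poset if it is thin and every interval $[\hat0,y]$ is shellable [B2, Proposition 2.2], based on [DK].

Our labeling modifies that of Hersh and Kenyon (see Section 6). It records transpositions of points, as Edelman [Ed] and Dyer [Dy] do for Bruhat order. The reduction to uniqueness of increasing chains plus an exchange in intervals of length two is standard; see [BW].

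## 2. Moves and labels

A wire *separates* two other wires if it crosses neither and they lie on opposite sides of it.

**Lemma 1.** *Every uncrossing lowers $\operatorname{cr}$. It is a move if and only if no wire separates the two new wires.*

*Proof.* Any other wire $w$ divides the four points involved as $4+0$, $3+1$ or $2+2$. In the first two cases $w$ crosses equally many old and new wires. In the last case it crosses both old wires, and it either crosses both new wires or separates them. So $\operatorname{cr}$ drops by $1+2k$, where $k$ is the number of separating wires. ∎

In particular, a move remains a move when wires not involved in it are deleted.

Allowing all uncrossings would define the same order. Indeed, suppose $pq$ separates the new wires $ad|bc$, with the points named so that their cyclic order is $a,p,b,c,q,d$. Then the uncrossing is a composite of three uncrossings:

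$$ac|pq|bd,\qquad aq|pc|bd,\qquad ad|pc|bq,\qquad ad|pq|bc.$$

By induction on the drop in $\operatorname{cr}$, every uncrossing is a composite of moves. It follows that $P_n$ is graded, with least element $\hat0$ and with the fully crossed matching as greatest element.

**The labeling.** Let $s(x)$ be the sum of the right ends of $x$. For $a<b<c<d$, assign the following labels, ordered lexicographically:

$$\begin{array}{lll}
\text{nest} & ac|bd\to ad|bc & (-1/a,\ b)\\[2pt]
\text{bottom cover} & x\to\hat0 & (0,\ s(x))\\[2pt]
\text{split} & ac|bd\to ab|cd & (1/a,\ d).
\end{array}$$

Thus nests at $1$ have the smallest labels and splits at $1$ have the largest. Two facts are immediate from the definitions.

* **(F1)** A move labeled $(\pm1/a,e)$ interchanges the points $a$ and $e$. So its label and either of its two matchings determine the other matching.
* **(F2)** A nest at $a$ increases the partner of $a$. It preserves the set of left ends of the wires not containing $a$, and $b$ lies in this set. A split at $a$ decreases the partner of $a$. It preserves the set of right ends of the wires not containing $a$, and $d$ lies in this set.

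From now on, chains are saturated and are **read downward** unless stated otherwise. The words *increasing* and *decreasing* for chains refer to their labels and are meant weakly.

## 3. Uniqueness of monotone chains

**Lemma 2.** *From a matching $y$ to a matching $x$ there is at most one increasing chain and at most one decreasing chain.*

*Proof.* Call a chain from $y$ to $x$ *sorted* if it consists of the following three phases, any of which may be empty:

* (I) nests at $1$, with increasing labels;
* (II) moves not involving the point $1$;
* (III) splits at $1$, with increasing labels.

We first show that $x$ and $y$ determine phases I and III of a sorted chain. The partner of $1$ rises strictly from $y(1)$ to some value $m$ in phase I. It stays at $m$ in phase II, and falls strictly to $x(1)$ in phase III.

*Step 1: $m$ is determined.* Let $f_z(j)$ be the number of wires of $z$ contained in $\{2,\dots,j\}$. A move on the points $a<b<c<d$ changes $f(j)$ only in the following two cases, and in each it adds $1$:

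* it is a nest at $1$ and $c\le j<d$;
* it is a split at $a>1$ and $b\le j<c$.

Phase I therefore gives $f_x(j)>f_y(j)$ for $y(1)\le j<m$.

On the other hand, $f(m)$ never changes. The nests of phase I have $d\le m$. A split of phase II cannot have $b\le m<c$, because the wire $\{1,m\}$ would then separate $ab$ from $cd$, contrary to Lemma 1. Hence

$$m=\min\{\,j\ge y(1): f_x(j)=f_y(j)\,\}.$$

*Step 2: phase I is determined, working forward from $y$.* Suppose the current partner of $1$ is $c<m$. The next nest uses a wire $bd$ with $b<c<d\le m$. We claim that it uses the one with the least $b$.

Suppose $pq$ is another wire with $p<c<q\le m$, and $p<b$. Since the labels increase, $pq$ is untouched for the rest of phase I. The partner of $1$ must therefore jump over $q$ on its way to $m$. The nest $1c'|b'd'\to1d'|b'c'$ that makes this jump satisfies

$$1<p<b\le b'<c'<q<d'.$$

So $pq$ separates its new wires, contrary to Lemma 1.

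*Step 3: phase III is determined, working backward from $x$.* Suppose the current partner of $1$ is $b<m$. The preceding split created $1b$ and a wire $cd$ whose left end satisfies $b<c\le m$. We claim that $cd$ has the greatest right end among all such wires of the current matching.

Suppose $pq$ is another wire with $b<p\le m$, and $q>d$. Since the labels increase, $pq$ has been present since the start of phase III. The partner of $1$ has therefore jumped over $p$ on its way down from $m$. The split $1c'|b'd'\to1b'|c'd'$ that made this jump satisfies

$$1<b'<p<c'<d'\le d<q.$$

Again $pq$ separates its new wires, contrary to Lemma 1.

*Step 4: induction on $n$.* The case $n=1$ is trivial. An increasing chain is sorted. A decreasing chain becomes sorted when we reflect the circle, fixing $1$ and sending $j$ to $2n+2-j$ for $j>1$. This is because the reflection turns a move labeled $(\pm1,e)$ into one labeled $(\mp1,\,2n+2-e)$.

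So in either case $x$ and $y$ determine the initial and final segments formed by the moves at $1$. The rest of the chain joins two known matchings and never touches the wire at $1$. Delete that wire and renumber the other points in order. Moves remain moves, and their labels keep their relative order. By induction, the rest of the chain is determined too. ∎

## 4. Intervals of length two

**Lemma 3.** *Given two moves $y\to z\to x$, there is a second chain $y\to z'\to x$ that involves only points involved in the first.*

*Proof.* It suffices to find a second sequence of two uncrossings from $y$ to $x$ on these points. Each lowers $\operatorname{cr}$, and the total drop is $2$, so both will be moves.

The two wires created by the first move do not cross, so the second move uses at most one of them. If it uses neither, perform the two uncrossings in the opposite order.

Otherwise exactly six points are involved, and we may ignore the other wires and take $n=3$. Labels play no role here, so we may also rotate the circle.

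If $\operatorname{cr}(y)=3$, then $y=14|25|36$ and $x$ has one crossing. After a rotation, $x=12|35|46$. Both $14|26|35$ and $13|25|46$ lie between $y$ and $x$.

If $\operatorname{cr}(y)=2$, then after a rotation $y=14|26|35$. Its four uncrossings are the row and column headings of the table below. The two uncrossings of each heading are the entries in its row or column.

$$\begin{array}{c|cc}
 & 13|26|45 & 15|26|34\\ \hline
12|35|46\ & \ 12|36|45\ & \ 12|34|56\\
16|24|35\ & \ 16|23|45\ & \ 16|25|34
\end{array}$$

So every possible $x$ is reached in two ways. ∎

**Lemma 4.** *Every interval $[x,y]$ of length two in $P_n$ has exactly two maximal chains. Their label sequences can be named $(\alpha,\beta)$ and $(\gamma,\delta)$ so that*

$$\alpha<\beta,\qquad \gamma>\delta,\qquad \alpha<\gamma,\qquad \beta>\delta.$$

*Proof.* If $x=\hat0$, then $y$ has a single crossing $ac|bd$. Let $z$ be its nest and $z'$ its split. Then $s(z)-s(z')=c-b>0$. So the labels $(\alpha,\beta)$ through $z$ and $(\gamma,\delta)$ through $z'$ satisfy $\alpha<\delta<\beta<\gamma$.

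Now let $x\ne\hat0$. Every chain of length two is increasing or decreasing. By Lemmas 2 and 3 there are exactly two chains, one with labels $\alpha<\beta$ and the other with labels $\gamma>\delta$. By Lemma 3, applied to each, they involve the same set $X$ of points. By (F1), $\alpha\ne\gamma$ and $\beta\ne\delta$.

Suppose one of the last two inequalities fails. Then

$$\delta<\gamma<\alpha<\beta\qquad\text{or}\qquad\alpha<\beta<\delta<\gamma.$$

Thus the four labels are distinct, and both labels of one chain $C$ are smaller than both labels of the other chain $C'$.

Let $a=\min X$. Each chain contains a move at $a$. Among moves within $X$, nests at $a$ have the smallest labels and splits at $a$ have the largest. There are two cases.

* If $C$ contains a split at $a$, then both moves of $C'$ are splits at $a$.
* Otherwise $C$ contains a nest at $a$, and $x(a)>y(a)$. Then $C'$ also contains a nest at $a$, so both moves of $C$ are nests at $a$.

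Hence three of the four moves are nests at $a$, or three are splits at $a$. Two of these three are consecutive and share the wire at $a$, so $|X|=6$. Thus $y$ has just two wires in $X$ that do not contain $a$.

The three moves connect all four elements of the interval. By (F2), the second coordinates of their labels are therefore all left ends of those two wires, or all right ends of them. But these three coordinates are distinct, a contradiction. ∎

## 5. Proof of the theorem

Every interval $[x,y]$ has at most one increasing maximal chain. For $x\ne\hat0$ this is Lemma 2. For $x=\hat0$, the last label has first coordinate $0$, so all earlier steps of an increasing chain are nests. Nests preserve the set of left ends, and a noncrossing matching is determined by its left ends, as with balanced parentheses. So $y$ determines the last matching of the chain, and Lemma 2 applies again.

A maximal chain that is not increasing has consecutive labels $\gamma>\delta$. By Lemma 4, we can change one element of the chain so that $(\gamma,\delta)$ becomes $(\alpha,\beta)$, with $\alpha<\gamma$. The new chain is lexicographically smaller. Repeating this must end at an increasing chain. So the increasing chain exists and strictly precedes every other maximal chain. This proves that our labeling is an EL-labeling of $P_n^*$.

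Now read chains upward and reverse the order of the labels. The increasing chains are the same as before. The same replacement changes $(\delta,\gamma)$ to $(\beta,\alpha)$, which is earlier in the reversed order because $\beta>\delta$. So we also have an EL-labeling of $P_n$.

Finally, $P_n$ is thin by Lemma 4, and its intervals are shellable by (A). By (B), it is a CW poset. ∎

## 6. The Hersh–Kenyon labeling

The theorem also recovers the more specific statement in [HK] that their own labeling of $P_n^*$ is an EC-labeling.

They number the wires of $y$ by their left ends, and label a move out of $y$ by an ordered pair of wire numbers. In our notation, they order the moves out of $y$ as follows. The nests come first, by increasing $a$ and then increasing $b$. The splits follow, by decreasing $a$ and then decreasing $b$. Our rule is the same, except that splits at $a$ are ordered by increasing $d$.

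These two rules agree. Suppose two moves out of $y$ are splits at $a$, using wires $bd$ and $b'd'$ with $b<b'$. Then $d'<d$, since otherwise $b'd'$ would separate the new wires $ab$ and $cd$ of the first split.

The two labelings therefore induce the same lexicographic order on the maximal chains of every interval of $P_n^*$. They have the same topological ascents, so the Hersh–Kenyon labeling is EC.

The labelings differ in how they compare *consecutive* moves. For example, the two chains from $14|25|36$ to $12|35|46$ are both increasing in the labeling of [HK]. In ours they carry the labels $(-\tfrac12,3),(1,6)$ and $(1,6),(1,5)$, and only the first is increasing. Labeling a split by its right end $d$ is what makes Step 3 of Lemma 2 work.
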